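\documentclass[12pt]{article}
\usepackage{amsmath,amsfonts,amssymb}
\newtheorem{Theorem}{Theorem}
\newtheorem{Remark}{Remark}
\newtheorem{Lemma}{Lemma}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hm}{H_{min}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\meas}{\mathrm{meas}\,}

\title{\bf An elementary proof of the spectral asymptotics
for multifractional Gaussian processes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We give a short proof of the Karol--Nazarov singular value asymptotics for the
multifractional and multifractal Brownian motions. Both operators are written as
an explicit diagonal operator plus terms of small rank and of small
Hilbert--Schmidt norm. The proof needs only H\"older continuity of the Hurst
parameter and gives Weyl's formula with a power remainder. It also shows that the
range of remainder exponents in the original statement has to be restricted, and
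determines the correct range.
\end{abstract}

\section{Introduction}

The logarithmic $L_2$-small ball asymptotics of a Gaussian process is governed by
the leading term in the spectral asymptotics of its covariance operator; see the
survey \cite{NP}. For the fractional Brownian motion (FBM) this term was found by
Bronski \cite{Bron}. Nazarov and Nikitin \cite{NN} treated a wider class of
fractional processes, and Chigansky and Kleptsyna \cite{CK} obtained the second
term for the FBM.
\medskip

We deal with two processes whose Hurst index varies in time. The {\it
multifractional Brownian motion} (mBM), see \cite{PV}, \cite{BJR}, is the real
centered Gaussian process with the harmonizable representation
$$
W^{H(\cdot)}(x)=\frac{a(H(x))}{\sqrt{2\pi}}\int\limits_{\mathbb R}
\frac{e^{ix\xi}-1}{|\xi|^{H(x)+\frac12}}\,dW(\xi),\qquad
a(H)=\big(\Gamma(2H+1)\sin\pi H\big)^{\frac12},
$$
where $0<H(x)<1$. The {\it multifractal Brownian motion} (mfBM), see \cite{RS},
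is defined for $\frac12<H(x)<1$ by
$X^{H(\cdot)}(x)=\int_0^xK(x,y,H(x))\,dW(y)$, where
\begin{equation}\label{K}
K(x,y,H)=c_*(H)\,y^{\frac12-H}\int\limits_y^x(z-y)^{H-\frac32}z^{H-\frac12}\,dz
\quad\text{for}\quad 0<y<x,
\end{equation}
$K=0$ for other $y$, and
$$
c_*(H)=\bigg(\frac{H(2H-1)\Gamma(\frac32-H)}{\Gamma(2-2H)\Gamma(H-\frac12)}
\bigg)^{\frac12}=\frac{a(H)}{\Gamma(H-\frac12)}
$$
(the last equality follows from the reflection formula).
\medskip

The spectral asymptotics for these processes is due to Karol and Nazarov
\cite[Theorem 1]{KN}. They reduce the problem to Karol's theorem on
pseudodifferential operators of variable order \cite{K19}, \cite{K20}, and handle
the remaining terms by Birman--Solomyak and Cwikel type estimates and asymptotic
perturbation theory. Earlier, Lifshits and Linde \cite{LL} found order-sharp
entropy bounds for fractional integrals of variable order. Later, Karol
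\cite{K22} studied nonsmooth symbols by means of multipliers of integral
operators, again with applications to small balls. We know \cite{K22} only from
its abstract, so we claim no priority for weakening the hypotheses of \cite{KN}.

Our purpose is a proof that needs none of this theory, and not even the known
asymptotics for constant $H$. Weyl's formula is derived from Parseval's identity,
Taylor's formula and Ky Fan's inequality. One clause of \cite[Theorem 1]{KN},
concerning the range of the remainder exponent, turns out to be false as printed.
We prove it in all cases where it is true; see Remark \ref{R:1}.

The underlying ideas are classical. Lemma \ref{L:diag} is a continuous analog of
the approximation of locally Toeplitz matrices by blocks of circulants, up to
small rank and small Frobenius norm; see Tyrtyshnikov \cite{Tyr} and Tilli
\cite{Til}. Trigonometric approximate diagonalization was applied to the FBM in
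\cite{Bron}. Lemma \ref{L:rank} is a simple case of piecewise polynomial
approximation in the manner of Birman and Solomyak \cite{BS67}. As in \cite{KN},
we split off the convolution part of the kernel (\ref{K}). The point specific to
our argument is to cut the frequencies at a level that depends on the spectral
parameter. After that, crude Hilbert--Schmidt bounds are sufficient.
\medskip

Section \ref{S:2} contains the notation and the main theorem, and Section
\ref{S:3} contains its proof. In Section \ref{S:4} we deduce the small ball
asymptotics. The Appendix gives the estimates of Laplace integrals that we use.

Positive constants $C$, $c$ may depend on the function $H(\cdot)$, but not on the
large parameters $t$, $L$, $n$, $\lambda$.

\section{Operators associated with mBM and mfBM}\label{S:2}

The covariance operators of the two processes on $[0,1]$ are
$\mathbb T\mathbb T^*$ and $\mathbb S\mathbb S^*$, where
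$\mathbb T,\mathbb S:L_2(\mathbb R)\to L_2(0,1)$ are given by
$$
(\mathbb Tf)(x)=\frac{a(H(x))}{\sqrt{2\pi}}\int\limits_{\mathbb R}
\frac{e^{ix\xi}-1}{|\xi|^{H(x)+\frac12}}f(\xi)\,d\xi,\qquad
(\mathbb Sf)(x)=\int\limits_0^xK(x,y,H(x))f(y)\,dy.
$$
Regarding $\mathbb S$ as an operator in $L_2(0,1)$ does not change its nonzero
singular values. For a compact operator $\mathbb A$ with singular values
$s_k(\mathbb A)$ we put
$$
\cN(t,\mathbb A)=\#\{k\mid s_k(\mathbb A)>t^{-1}\}.
$$

Throughout the paper $H:[0,1]\to(0,1)$ satisfies
\begin{equation}\label{Holder}
|H(x)-H(x')|\le C|x-x'|^\beta\qquad\text{for some}\quad\beta\in(0,1].
\end{equation}
Whenever $\mathbb S$ or the mfBM is considered, we assume $H(x)>\frac12$. Let
$$
\Hm=\min H(x),\quad \m=\Hm+\tfrac12,\quad h(x)=H(x)-\Hm,\quad
{\bf D}=\{x\mid h(x)=0\}.
$$
Some statements involve the additional condition
\begin{equation}\label{reg}
\meas\{x\mid 0<h(x)<s\}=s^\sigma\varphi(s^{-1}),\qquad 0<s<s_0,
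\end{equation}
with $\sigma>0$ and $\varphi$ slowly varying at infinity. Finally, set
$$
b(H)=\frac1\pi\,a(H)^{\frac1{H+1/2}},\qquad
\Phi(t)=\int\limits_0^1b(H(x))\,t^{\frac1{H(x)+1/2}}\,dx.
$$
The function $b$ is analytic and nonconstant on $(0,1)$. Let $\ell\ge1$ be the
least integer such that $b^{(\ell)}(\Hm)\ne0$.

\begin{Theorem}\label{T:1}
Let (\ref{Holder}) hold, and let $\mathbb A=\mathbb T$ or $\mathbb A=\mathbb S$.
The following relations are valid as $t\to\infty$.
\begin{enumerate}
\item With $r=\beta(1-\Hm)/25$,
\begin{equation}\label{Weyl}
\cN(t,\mathbb A)=\Phi(t)+O\big(t^{\frac1\m-r}\big).
\end{equation}
\item We have
\begin{equation}\label{KNf}
\cN(t,\mathbb A)=b(\Hm)\int\limits_0^1t^{\frac1{H(x)+1/2}}\,dx\,
\big(1+\rho(t)\big),\qquad \rho(t)=O\Big(\frac{\log\log t}{\log t}\Big).
\end{equation}
\item If (\ref{reg}) also holds, then
$$
|\rho(t)|\asymp
\begin{cases}
(\log t)^{-\ell-\sigma}\varphi(\log t), & \meas{\bf D}>0;\\
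(\log t)^{-\ell}, & \meas{\bf D}=0.
\end{cases}
$$
\end{enumerate}
\end{Theorem}

\begin{Remark}\label{R:1}\rm
\begin{enumerate}
\item Theorem 1 of \cite{KN} is the asymptotic formula in (\ref{KNf}) with
$\rho(t)=O(\log^{-\nu}t)$ for some $\nu>0$. Besides (\ref{Holder}) and
(\ref{reg}), it requires a splitting $h=h_0+h_1$, where $h_0$ is smooth outside
${\bf D}$ with bounds on all derivatives, and $h_1=O(h_0^{1+\tau})$ with $\tau$
large enough. Part 2 gives this formula for every $\nu<1$ under (\ref{Holder})
alone.

\item For $\meas{\bf D}>0$, it is further asserted in \cite{KN} that every
$\nu<\nu_*:=\frac{\tau-(1-\sigma)/2}{\m+1}$ is admissible. By part 3, this is
true if $\nu_*\le\ell+\sigma$ and false otherwise.

The second case does occur. Take $H(x)=H_0+\frac14(x-\frac12)_+$, with $H_0$
equal to $\frac12$ or slightly larger. The hypotheses of \cite{KN} hold with
$\sigma=1$, $\varphi\equiv4$ and $h_1\equiv0$, so $\tau$ is arbitrary. But
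$b'(\frac12)=\Gamma'(2)/\pi\ne0$, whence $\ell=1$ and
$|\rho(t)|\asymp\log^{-2}t$. This example also contradicts the power remainder
stated in \cite[Remark 1]{KN} for $h_1\equiv0$.

\item The only source of this discrepancy is the replacement of $b(H(x))$ by
$b(\Hm)$. If the coefficient is kept under the integral, all the remainder
estimates of \cite{KN} are true. Indeed, by part 1 and Lemma \ref{L:Lap},
$\cN(t,\mathbb A)=\Phi(t)(1+O(t^{-r'}))$ for every $r'<r$.
\end{enumerate}
\end{Remark}

\section{Proof of Theorem 1}\label{S:3}

We cut the frequencies at a level $L$, which will be a power of $t$ slightly
below $t^{1/\m}$. The high frequency part is almost diagonal in a local Fourier
basis, and everything else is almost of small rank.

Below, $H$ without an argument is a variable ranging over the compact interval
$H([0,1])$, and estimates are uniform in it. We write $\|\cdot\|$ for the norm in
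$L_2(\mathbb R)$ and $\|\cdot\|_2$ for the Hilbert--Schmidt norm. For a function
$k(x,\xi,H)$, let $[k]:L_2(\mathbb R)\to L_2(0,1)$ be the operator with the
kernel $k(x,\xi,H(x))$, so that
\begin{equation}\label{HS}
\big\|[k]\big\|_2^2=\int\limits_0^1\|k(x,\cdot,H(x))\|^2\,dx.
\end{equation}
The Fourier transform $\mathfrak Ff=\widehat f$ is normalized to be unitary. We
fix $\gamma=\beta/5$.

\subsection{Two approximation lemmas}

Let $p(\xi,H)$ be either $a(H)|\xi|^{-H-\frac12}$ or $a(H)(i\xi)^{-H-\frac12}$
(principal branch). In both cases, on each half-axis $p$ equals
$|\xi|^{-H-\frac12}$ times a smooth function of $H$ of modulus $a(H)$. For
$L\ge2$ put
$$
q(\xi,H)=p(\xi,H)\,\mathbb I_{\{|\xi|>L\}},\qquad
\mathbb P_L=\big[(2\pi)^{-\frac12}e^{ix\xi}q(\xi,H)\big].
$$

\begin{Lemma}\label{L:diag}
There is an operator $\mathbb M_L$ such that, for all $L,t\ge2$,
\begin{gather}
\|\mathbb P_L-\mathbb M_L\|_2\le CL^{-\Hm-\gamma},\label{PM}\\
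|\cN(t,\mathbb M_L)-\Phi(t)|\le
C\big(L+L^{-\frac\beta2}\,t^{\frac1\m}\log t\big).\label{NM}
\end{gather}
\end{Lemma}

\textbf{Proof.}
Let $n=\lceil\sqrt L\,\rceil$, $I_j=[\frac jn,\frac{j+1}n)$ and $H_j=H(\frac jn)$
for $0\le j<n$. The functions
$e_{jk}(x)=\sqrt n\,e^{2\pi inkx}\,\mathbb I_{I_j}(x)$, $k\in\mathbb Z$, form an
orthonormal basis of $L_2(0,1)$, and the $\widehat e_{jk}$ are orthonormal in
$L_2(\mathbb R)$. Define
$$
\mathbb M_Lf=\sum_{j,k}q(2\pi nk,H_j)\,(f,\widehat e_{jk})\,e_{jk}.
$$
The singular values of this operator are the numbers $|q(2\pi nk,H_j)|$. Those
exceeding $t^{-1}$ correspond to
$$
L<2\pi n|k|<\pi\,b(H_j)\,t^{\frac1{H_j+1/2}}.
$$
Counting these $k$ for each $j$, and using $n\le L$, we get
$$
\cN(t,\mathbb M_L)=\frac1n\sum_jb(H_j)\,t^{\frac1{H_j+1/2}}+O(L).
$$
This is a Riemann sum for $\Phi(t)$. By (\ref{Holder}), the integrand oscillates
on $I_j$ by at most $Cn^{-\beta}t^{1/\m}\log t$, and (\ref{NM}) follows.

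To prove (\ref{PM}), let $\mathbb P'$ be obtained from $\mathbb P_L$ by replacing
$H(x)$ with $H_j$ for $x\in I_j$. Since
$|\partial_Hq|\le C|\xi|^{-\m}\log|\xi|$ for $|\xi|>L$, formula (\ref{HS}) gives
\begin{equation}\label{freeze}
\|\mathbb P_L-\mathbb P'\|_2^2\le
Cn^{-2\beta}\int\limits_L^\infty\xi^{-2\m}\log^2\xi\,d\xi
\le CL^{-2\Hm-\beta}\log^2L.
\end{equation}
Next, $(\mathbb P'f,e_{jk})=(q(\cdot,H_j)f,\widehat e_{jk})$, so by Parseval's
identity
$$
\|\mathbb P'-\mathbb M_L\|_2^2=\sum_{j,k}\int\limits_{\mathbb R}
|q(\xi,H_j)-q(2\pi nk,H_j)|^2\,|\widehat e_{jk}(\xi)|^2\,d\xi.
$$
The substitution $\xi=2\pi n(k+u)$ turns $|\widehat e_{jk}(\xi)|^2d\xi$ into
$\frac{\sin^2\pi u}{\pi^2u^2}\,du$. Thus, with $Q_j(s)=q(2\pi ns,H_j)$,
$$
\|\mathbb P'-\mathbb M_L\|_2^2=\sum_j\int\limits_{\mathbb R}\Delta_j(u)\,
\frac{\sin^2\pi u}{\pi^2u^2}\,du,\qquad
\Delta_j(u)=\sum_k|Q_j(k+u)-Q_j(k)|^2.
$$
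Both the supremum of $|Q_j|$ and the total variation of $Q_j$ are at most
$CL^{-\m}$. The intervals with endpoints $k$, $k+u$ split into at most $1+|u|$
families of nonoverlapping intervals. Hence $\Delta_j(u)\le CL^{-2\m}(1+|u|)$. On
the other hand, comparison with an integral gives
$\sum_k|Q_j(k+u)|^2\le CL^{1-2\m}$ for every $u$, so
$\Delta_j(u)\le CL^{1-2\m}$. Therefore
$$
\|\mathbb P'-\mathbb M_L\|_2^2\le CnL^{-2\m}\int\limits_{\mathbb R}
\frac{\min\{1+|u|,L\}}{1+u^2}\,du\le CL^{-2\Hm-\frac12}\log L.
$$
Together with (\ref{freeze}) this proves (\ref{PM}), because
$2\gamma<\min\{\beta,\frac12\}$.
\hfill$\square$

\begin{Lemma}\label{L:rank}
Let $d=\lceil1/\beta\rceil$. Suppose that the $L_2(\mathbb R)$-valued function
$k(x,H)=k(x,\cdot,H)$ is absolutely continuous in $x$ and ${\cal C}^d$-smooth in
$H$, and that
$$
\|\partial_H^dk(x,H)\|\le B,\qquad \|\partial_xk(x,H)\|\le w(x),\qquad
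\|w\|_{L_2(0,1)}\le B.
$$
Then for every $n\in\mathbb N$ there is an operator $\mathbb F$ of rank at most
$dn$ such that $\|[k]-\mathbb F\|_2\le CB/n$.
\end{Lemma}

\textbf{Proof.}
Define $I_j$ and $H_j$ as above for this $n$. Let the kernel of $\mathbb F$, for
$x\in I_j$, be
$$
\sum_{i=0}^{d-1}\frac{(H(x)-H_j)^i}{i!}\,\partial_H^ik\big(\tfrac jn,H_j\big).
$$
Clearly ${\rm rank}\,\mathbb F\le dn$. By Taylor's formula, this sum differs in
norm from $k(\frac jn,H(x))$ by at most $CBn^{-\beta d}\le CB/n$. In turn,
$k(\frac jn,H(x))$ differs from $k(x,H(x))$ by at most
$\int_{I_j}w\le n^{-1/2}\|w\|_{L_2(I_j)}$. It remains to apply (\ref{HS}).
\hfill$\square$

\subsection{Operator $\mathbb T$ (mBM)}

For either choice of $p$, put
$\mathbb T_p=[(2\pi)^{-\frac12}(e^{ix\xi}-1)p(\xi,H)]$. The first choice gives
$\mathbb T$. We have $\mathbb T_p-\mathbb P_L=[k]$, where
$$
k(x,\xi,H)=(2\pi)^{-\frac12}\,p(\xi,H)\,
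\big(e^{ix\xi}\,\mathbb I_{\{|\xi|\le L\}}-1\big).
$$
The last factor is bounded by $2\min\{1,|\xi|\}$. Since $H$ stays away from $0$
and $1$,
$$
\|\partial_H^dk\|^2\le C\int\limits_0^\infty
\frac{\min\{1,\xi^2\}\,(1+|\log\xi|)^{2d}}{\xi^{2H+1}}\,d\xi\le C,
$$
$$
\|\partial_xk\|^2\le C\int\limits_0^L\xi^{1-2H}\,d\xi\le CL^{2-2\Hm}.
$$
Apply Lemma \ref{L:rank} with $B=CL^{1-\Hm}$ and $n=\lceil L^{1+\gamma}\rceil$.
Together with (\ref{PM}), it shows that $\mathbb A=\mathbb T_p$ admits, for every
$L\ge2$, the decomposition
\begin{equation}\label{dec}
\mathbb A=\mathbb M_L+\mathbb F_L+\mathbb E_L,\qquad
{\rm rank}\,\mathbb F_L\le CL^{1+\gamma},\qquad
\|\mathbb E_L\|_2\le CL^{-\Hm-\gamma}.
\end{equation}

We claim that {\it any operator satisfying (\ref{dec}) obeys (\ref{Weyl})}.
Recall Ky Fan's inequality
$s_{i+j-1}(\mathbb A_1+\mathbb A_2)\le s_i(\mathbb A_1)+s_j(\mathbb A_2)$, see
\cite[Sec.~11.1]{BS}. For $0<\delta<1$ it gives
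\begin{equation}\label{Fan}
\cN\Big(\frac t{1+\delta},\mathbb M_L\Big)-R\le\cN(t,\mathbb A)\le
\cN\Big(\frac t{1-\delta},\mathbb M_L\Big)+R,
\end{equation}
where
$$
R:=\cN(t/\delta,\mathbb F_L+\mathbb E_L)\le
{\rm rank}\,\mathbb F_L+\delta^{-2}t^2\|\mathbb E_L\|_2^2.
$$
For large $t$, choose $L$ and $\delta$ by
$$
t^{\frac1\m}=L^{1+\gamma+\varkappa},\qquad\delta=L^{-\varkappa},\qquad
\text{where}\quad\varkappa=\tfrac25\,\gamma(1-\Hm)>0.
$$
Then $L^{1+\gamma}=\delta t^{1/\m}$. Since $2\m=1+2\Hm$, we also have
$$
\delta^{-2}t^2L^{-2\Hm-2\gamma}
=t^{\frac1\m}L^{2\varkappa(1+\Hm)-2\gamma(1-\Hm)}
\le t^{\frac1\m}L^{4\varkappa-5\varkappa}=\delta t^{\frac1\m}.
$$
So $R=O(\delta t^{1/\m})$. The right-hand side of (\ref{NM}) at the points
$t/(1\pm\delta)$ is $O(\delta t^{1/\m})$ too, as $\varkappa<\beta/2$. The same
bound holds for $\Phi(t/(1\pm\delta))-\Phi(t)$. Thus (\ref{Fan}) yields
$$
\cN(t,\mathbb A)=\Phi(t)+O(\delta t^{\frac1\m}).
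$$
Finally, $\m(1+\gamma+\varkappa)<2$, so $t\le L^2$ and
$\delta\le t^{-\varkappa/2}=t^{-r}$. This proves the claim, and hence part 1 of
the theorem for $\mathbb T$.

\subsection{Operator $\mathbb S$ (mfBM)}

We compare $K$ with the Mandelbrot--Van Ness kernel \cite{MvN}
$$
K_0(x,y,H)=c_*(H)\int\limits_0^x(z-y)_+^{H-\frac32}\,dz
=\frac{a(H)}{\Gamma(H+\frac12)}
\Big((x-y)_+^{H-\frac12}-(-y)_+^{H-\frac12}\Big).
$$
Here $v_+^s=0$ for $v\le0$, whatever the sign of $s$. For $\epsilon>0$, Euler's
integral gives
\begin{multline*}
\frac1{\Gamma(H+\frac12)}\int\limits_{\mathbb R}
\Big((x-y)_+^{H-\frac12}e^{-\epsilon(x-y)}
-(-y)_+^{H-\frac12}e^{\epsilon y}\Big)e^{iy\xi}\,dy\\
=(e^{ix\xi}-1)(\epsilon+i\xi)^{-H-\frac12}.
\end{multline*}
As $\epsilon\to0$, the integrand converges pointwise, and the right-hand side
converges in $L_2(\mathbb R)$ by dominated convergence. Hence
$[K_0]\,\mathfrak F^{-1}=\mathbb T_p$ with $p=a(H)(i\xi)^{-H-\frac12}$, and this
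operator satisfies (\ref{dec}).

By (\ref{K}), the difference $k=K-K_0$ equals
$$
k(x,y,H)=\int\limits_0^xz^{H-\frac32}\,G\Big(\frac yz,H\Big)\,dz,\quad
G(v,H)=c_*(H)(1-v)_+^{H-\frac32}\big(v_+^{\frac12-H}-1\big).
$$
The function $G$ is bounded near $v=1$, is $O(|v|^{\frac12-H})$ near $v=0$, and
is $O(|v|^{H-\frac32})$ as $v\to-\infty$. Differentiation in $H$ adds only
logarithmic factors at $0$ and $-\infty$. Since $H$ stays away from $\frac12$ and
$1$, we get $\|\partial_H^iG(\cdot,H)\|\le C$ for $0\le i\le d$. By scaling,
$$
\|\partial_xk\|\le Cx^{\Hm-1},\qquad
\|\partial_H^dk\|\le C\int\limits_0^1z^{\Hm-1}(1+|\log z|)^d\,dz\le C.
$$
As $\Hm>\frac12$, the function $x^{\Hm-1}$ belongs to $L_2(0,1)$. So Lemma
\ref{L:rank}, with $B=C$ and $n=\lceil L^{1+\gamma}\rceil$, approximates $[k]$ by
an operator of rank $O(L^{1+\gamma})$ with Hilbert--Schmidt error
$O(L^{-1-\gamma})$. Therefore
$\mathbb S\mathfrak F^{-1}=\mathbb T_p+[k]\,\mathfrak F^{-1}$ also satisfies
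(\ref{dec}). It has the same singular values as $\mathbb S$, and part 1 is
proved.

\subsection{The remainder $\rho(t)$}

Put $\lambda=\log t$ and
\begin{equation}\label{V}
g(x)=\frac1\m-\frac1{H(x)+\frac12}\asymp h(x),\qquad
V(\lambda)=\int\limits_0^1e^{-\lambda g(x)}\,dx.
\end{equation}
Let also $V_i(\lambda)=\int_{\{g>0\}}g^ie^{-\lambda g}\,dx$, so that
$V=\meas{\bf D}+V_0$. The integral in (\ref{KNf}) equals $t^{1/\m}V(\lambda)$,
and (\ref{Weyl}) becomes
$$
b(\Hm)V(\lambda)\,\rho(t)=\int\limits_0^1\big(b(H(x))-b(\Hm)\big)
e^{-\lambda g(x)}\,dx+O(e^{-r\lambda}).
$$
The right-hand side is $O(V_1(\lambda)+e^{-r\lambda})$, so part 2 follows from
(\ref{V1}) in the Appendix. More precisely,
$b(H(x))-b(\Hm)=b_*g^\ell+O(g^{\ell+1})$ with a constant $b_*\ne0$. Thus the
right-hand side is $b_*V_\ell+O(V_{\ell+1}+e^{-r\lambda})$, and part 3 follows
from (\ref{Vi}).
\hfill$\square$

\section{Small ball asymptotics for mBM and mfBM}\label{S:4}

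For completeness we show how Theorem \ref{T:1} gives the small ball results of
\cite{KN}. We use de Bruijn's Tauberian theorem \cite[Theorem 4.12.9]{BGT} in the
following form. {\it Let $Y\ge0$ be a random variable such that
$\Psi(u)=-\log\mathsf E\,e^{-uY}$ is regularly varying at infinity with index
$\alpha\in(0,1)$. If $u=u(\varepsilon)\to\infty$ and
$\alpha\Psi(u)\sim\varepsilon^2u$ as $\varepsilon\to0$, then
$\log\mathsf P\{Y\le\varepsilon^2\}\sim-(1-\alpha)\Psi(u)$.}

\begin{Theorem}\label{T:2}
Let (\ref{Holder}) hold, and let $Z=W^{H(\cdot)}$ or $Z=X^{H(\cdot)}$. Then, as
$\varepsilon\to0$,
$$
\log\mathsf P\{\|Z\|_{L_2(0,1)}\le\varepsilon\}\sim
-\Hm\,\varepsilon^{-\frac1{\Hm}}
\big(\mathfrak B\,V(\lambda_\varepsilon)\big)^{\frac\m{\Hm}},
$$
where $V$ is defined in (\ref{V}), and
$$
\mathfrak B=\frac{a(\Hm)^{1/\m}}{2\m\sin\frac\pi{2\m}},\qquad
\lambda_\varepsilon=\frac\m{\Hm}\log\frac1\varepsilon.
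$$
\end{Theorem}

\textbf{Proof.}
By (\ref{V1}), $(\log V)'=-V_1/V=O(\lambda^{-1}\log\lambda)$, so
$V(\lambda+O(\log\lambda))\sim V(\lambda)$. By (\ref{KNf}),
$\cN(t):=\cN(t,\mathbb A)\sim b(\Hm)t^{1/\m}V(\log t)$ is therefore regularly
varying with index $1/\m<2$. Moreover, (\ref{KNf}) and the vanishing of $\cN$
near zero give $\cN(tv)\le C\cN(t)\max\{v^{2/3},v^{1/\m}\}$ for large $t$ and all
$v>0$. For $Y=\|Z\|^2_{L_2(0,1)}$, the Karhunen--Lo\`eve expansion and dominated
convergence yield
$$
\Psi\Big(\frac{t^2}2\Big)=\frac12\sum_k\log\big(1+t^2s_k^2(\mathbb A)\big)
=\int\limits_0^\infty\frac{\cN(tv)\,dv}{v(1+v^2)}
\sim\frac{\pi\,\cN(t)}{2\sin\frac\pi{2\m}}
\sim\m\,\mathfrak B\,t^{\frac1\m}V(\log t).
$$
So $\alpha=\frac1{2\m}$. Take $u=t^2/2$ with
$t^2=(\mathfrak B\,V(\lambda_\varepsilon)\,\varepsilon^{-2})^{\m/\Hm}$. By
(\ref{V1}), $\log t=\lambda_\varepsilon+O(\log\lambda_\varepsilon)$. Hence
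$\alpha\Psi(u)\sim\varepsilon^2u$ and
$(1-\alpha)\Psi(u)\sim\Hm\,\varepsilon^2t^2$, as required.
\hfill$\square$

\begin{Remark}\rm
If $\meas{\bf D}>0$, then $V(\lambda_\varepsilon)\to\meas{\bf D}$. If
$\meas{\bf D}=0$ and (\ref{reg}) holds, then (\ref{Vi}) gives
$$
V(\lambda_\varepsilon)\sim\Gamma(\sigma+1)\,(\m\Hm)^\sigma\,
\frac{\varphi(\log\frac1\varepsilon)}{\log^\sigma\frac1\varepsilon}.
$$
Substituting these expressions, we recover Theorems 2 and 3 of \cite{KN}. Since
Theorem \ref{T:2} does not require (\ref{reg}), it also applies when ${\bf D}$ is
the Cantor set, as in \cite[Example 5]{KN}.
\end{Remark}

\section{Appendix}

We use the Abelian half of Karamata's theorem \cite[Theorem 1.7.1$'$]{BGT}: {\it
if $U$ is bounded and nondecreasing, $\sigma>0$, $\varphi$ is slowly varying, and
$U(s)\sim s^\sigma\varphi(s^{-1})$ as $s\to+0$, then
$\int_0^\infty e^{-\lambda s}\,dU(s)\sim
\Gamma(\sigma+1)\lambda^{-\sigma}\varphi(\lambda)$ as $\lambda\to\infty$.}

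\begin{Lemma}\label{L:Lap}
Under (\ref{Holder}), for $\lambda\ge2$,
\begin{equation}\label{V1}
c\lambda^{-\frac1\beta}\le V(\lambda)\le1,\qquad
V_1(\lambda)\le C\,\frac{\log\lambda}\lambda\,V(\lambda).
\end{equation}
If (\ref{reg}) also holds, then for each fixed $i\ge1$, as $\lambda\to\infty$,
\begin{equation}\label{Vi}
V_0(\lambda)\sim\m^{2\sigma}\Gamma(\sigma+1)\lambda^{-\sigma}\varphi(\lambda),
\qquad V_i(\lambda)\asymp\lambda^{-i-\sigma}\varphi(\lambda).
\end{equation}
\end{Lemma}

\textbf{Proof.}
We have $g\le C/\lambda$ on an interval of length $\lambda^{-1/\beta}$ adjacent
to a point of ${\bf D}$. This gives the lower bound for $V$. The set where
$g\le(1+\frac1\beta)\frac{\log\lambda}\lambda$ contributes at most
$C\frac{\log\lambda}\lambda V$ to $V_1$. Its complement contributes at most
$C\lambda^{-1-1/\beta}\le CV/\lambda$. This proves (\ref{V1}).

Under (\ref{reg}), as $s\to+0$,
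$$
U(s):=\meas\{0<g<s\}=\meas\Big\{0<h<\frac{\m^2s}{1-\m s}\Big\}
\sim\m^{2\sigma}s^\sigma\varphi(s^{-1}),
$$
and Karamata's theorem gives the asymptotics of $V_0$. The estimate of $V_i$
follows from
$$
e^{-2}\lambda^{-i}\big(U(2/\lambda)-U(1/\lambda)\big)\le V_i(\lambda)
\le C(i)\,\lambda^{-i}\,V_0(\lambda/2),
$$
since $U(2/\lambda)-U(1/\lambda)\sim(2^\sigma-1)U(1/\lambda)$.
\hfill$\square$

\end{document}
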